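\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{main_theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{\textup{PSH}}
\newcommand{\MA}{\textup{MA}}
\newcommand{\usc}{\textup{usc}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Weak geodesic rays and full mass classes\\ in arbitrary numerical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Darvas' construction of weak geodesic rays, and his characterization of $\mathcal E(X,\omega)$ by envelopes, to arbitrary potentials in a pseudoeffective class on a compact K\"ahler manifold. Both are governed by a single intersection number, for which we prove a sharp estimate. We then show that the characterization fails on a non-K\"ahler threefold and cannot be tested in charts. Our examples also show that the lower Monge-Amp\`ere volume of a Hermitian metric can vanish, and they disprove Rashkovskii's idempotency conjecture.
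\end{abstract}

\section{Introduction and main results}

Let $(X^n,\omega)$ be a compact connected K\"ahler manifold and $\theta$ a smooth closed real $(1,1)$-form. We assume only that $\{\theta\}$ is pseudoeffective, so that the set $\PSH(X,\theta)$ of $\theta$-psh functions not identically $-\infty$ is non-empty. We put $\theta_u=\theta+\ddb u$, and all products of currents are non-pluripolar \cite{begz}. We write $u\preceq v$ if $u\leq v+C$ for some constant $C$, and $u\simeq v$ if $u\preceq v\preceq u$. Following Ross and Witt Nystr\"om \cite{rwn}, the envelope of $\phi$ with respect to the singularity type of $\psi$ is
$$P_{[\psi]}(\phi)=\usc\big(\sup\{w\in\PSH(X,\theta):\ w\leq\phi,\ w\preceq\psi\}\big).$$

Suppose for the moment that $\theta=\omega$, that $\phi$ is bounded and that $\psi\leq\phi$. Darvas \cite{da} joined $\phi$ to $\max\{\phi-l,\psi\}$ by a weak geodesic segment $[0,l]\ni t\to u^l_t$, and showed that these segments increase to a ray $v(\phi,\psi)$. He computed the Aubin-Mabuchi energy along this ray, and found that the ray is constant exactly when $\psi$ is in the full mass class $\mathcal E(X,\omega)$ of Guedj and Zeriahi \cite{gz}. For continuous $\phi$ he deduced that
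\begin{equation}\label{darvas}
\psi\in\mathcal E(X,\omega)\iff P_{[\psi]}(\phi)=\phi .
\end{equation}

Darvas, Di Nezza and Lu extended \eqref{darvas} to big classes \cite{ddl1}, and then to prescribed singularities of positive mass \cite{ddl2}. When $\int_X\theta_\phi^n=0$, the total mass no longer distinguishes $\psi$ from $\phi$. For this case they conjectured \cite[Conjecture 2.5]{ddl3} that in a big class $P_{[\psi]}(0)$ is the largest non-positive potential less singular than $\psi$ that shares all $n+1$ mixed masses with $\psi$. This was recently proved by Pang, Sun, Wang and Zhou \cite{pswz}, together with the idempotency of $\psi\to P_{[\psi]}(0)$.

We will see that one mass is always enough, and that no hypothesis on $\{\theta\}$ or $\phi$ is needed. Put
$$m_k(u)=\int_X\theta_u^k\wedge\omega^{n-k},\qquad \nu(u)=\max\{k: m_k(u)>0\}.$$
We call $\nu(u)$ the numerical dimension of $u$ (see \cite{fi} for related invariants of line bundles). With $\nu=\nu(\phi)$, the appropriate energy of a potential $u\simeq\phi$ is
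$$AM_\phi(u)=\frac1{\nu+1}\sum_{j=0}^\nu\int_X(u-\phi)\,\theta_u^j\wedge\theta_\phi^{\nu-j}\wedge\omega^{n-\nu}.$$
The segments $u^l$ still make sense as upper envelopes of subgeodesics (Section 2.2).

\begin{main_theorem}[Section 4]\label{T1}
Let $\psi\leq\phi$ be any two elements of $\PSH(X,\theta)$, and let $\nu=\nu(\phi)$. The segments $u^l$ increase with $l$, and $v=\usc(\lim_{l}u^l)$ is a weak geodesic ray with the following properties.
\begin{enumerate}
\item[(i)] $v_t=\max_{0\leq s\leq1}\big(P_{[s\psi+(1-s)\phi]}(\phi)-(1-s)t\big)$. This is the smallest weak geodesic ray starting at $\phi$ that lies above $t\to\max\{\phi-t,\psi\}$.
\item[(ii)] $\lim_{t\to\infty}v_t=P_{[\psi]}(\phi)$.
\item[(iii)] $AM_\phi(v_t)=ct$, where
$$c=\frac1{\nu+1}\sum_{j=0}^\nu\int_X\theta_\psi^j\wedge\theta_\phi^{\nu-j}\wedge\omega^{n-\nu}-m_\nu(\phi).$$
The ray is constant if and only if $m_\nu(\psi)=m_\nu(\phi)$.
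\end{enumerate}
\end{main_theorem}

For $\theta=\omega$ and bounded $\phi$, parts (i) and (iii) are \cite[Theorems 4.1 and 6.1]{da}. If moreover $\phi=0$, then (ii) can be deduced from (i) and \cite{pswz}. The aim in \cite{da} was to find a ray from $\phi$ with limit $\psi$. Part (ii) tells us precisely when this can be done (Corollary \ref{limits}).

Theorem \ref{T1} rests on the following form of \eqref{darvas}.

\begin{main_theorem}[Section 3]\label{T2}
Let $\psi\leq\phi$ be any two elements of $\PSH(X,\theta)$, and let $\nu=\nu(\phi)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $m_\nu(\psi)=m_\nu(\phi)$.
\item[(ii)] $P_{[\psi]}(\phi)=\phi$.
\item[(iii)] For every $b>1$ there is $w\in\PSH(X,\theta)$ with $(1-\frac1b)\phi+\frac1bw\leq\psi$.
\end{enumerate}
More precisely, if $\delta=1-m_\nu(\psi)/m_\nu(\phi)$, then such a $w$ exists whenever $b^\nu\delta<1$. The threshold $b=\delta^{-1/\nu}$ is optimal for all $1\leq\nu\leq n$.
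\end{main_theorem}

For $\nu=n$ this is due to Darvas, Di Nezza and Lu (\cite[Theorem 1.3]{ddl2}, \cite[Lemma 4.3]{ddl3}), and we adapt their method. One cannot simply replace $n$ by $\nu$ in their argument, since $\theta_u^\nu\wedge\omega^{n-\nu}$ need not be carried by the contact set when $u$ is an envelope. For instance, if $\theta=0$, every envelope is constant, $\nu=0$, and this measure is $\omega^n$. We work instead in the classes $\{\theta+\eps\omega\}$ and keep track of the terms of order $\eps^{n-\nu}$.

The only hypothesis left in Theorem \ref{T2} is that $X$ be compact and K\"ahler, and it is natural to try to remove it. On a Hermitian manifold the masses are not invariant, and Alehyane, Lu and Salouf \cite[Section 3.1]{als} use condition (iii) as a definition: $\psi\in\mathcal E(X,\omega)$ if $b\psi$ has an $\omega$-psh minorant for every $b>1$. With this definition \eqref{darvas} is false.

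\begin{main_theorem}[Section 5]\label{T3}
There is a compact Hermitian threefold $(X,\omega)$ with the following properties.
\begin{enumerate}
\item[(i)] Some $\psi\in\PSH(X,\omega)$ satisfies $P_{[\psi]}(0)=0$ but $\psi\notin\mathcal E(X,\omega)$.
\item[(ii)] $\inf\big\{\int_X\omega_u^3:\ u\in\PSH(X,\omega)\cap L^\infty(X)\big\}=0$.
\end{enumerate}
\end{main_theorem}

Guedj and Lu \cite{gl} asked whether the infimum in (ii) is always positive, and whether the corresponding supremum is always finite; see also \cite{als}. Xia and Zhang \cite{xz} recently answered the second question negatively. Part (ii) does the same for the first. We do not decide whether \eqref{darvas} survives on Hermitian manifolds if $\mathcal E(X,\omega)$ is defined instead through the masses of the cutoffs $\max\{\psi,-l\}$.

Lastly we turn to the local situation. For a negative psh function $u$ on a ball $\mathbb B$, the analog of $P_{[u]}(0)$ is Rashkovskii's residual function \cite{ra1}
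$$g_u=\usc\big(\sup\{w\in\PSH(\mathbb B):\ w\leq0,\ w\preceq u\}\big).$$
Since \eqref{darvas} expresses that the singularities of $\psi$ are mild, one might hope to verify it in charts. Also, Rashkovskii conjectured that $g_{g_u}=g_u$ for all $u$ (\cite[Section 9]{ra1}; see \cite{aclr} for partial results), which is the local counterpart of Corollary \ref{ceiling}. Both statements fail.

\begin{main_theorem}[Section 6]\label{T4}
\begin{enumerate}
\item[(i)] There are $\psi\in\PSH(\mathbb P^2,\omega_{FS})$ of total mass zero and a cover of $\mathbb P^2$ by three coordinate balls, on each of which $\omega_{FS}+\ddb\psi$ has a negative potential $u$, differing from $\psi$ by a bounded function, with $g_u=0$.
\item[(ii)] There is a negative pluriharmonic function $u$ on the unit ball of $\mathbb C^2$ for which $g_u$ is bounded and non-zero. In particular, $g_{g_u}=0\neq g_u$.
\end{enumerate}
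\end{main_theorem}

\section{Preliminaries}

\subsection{Non-pluripolar products and envelopes}

Non-pluripolar products are multilinear, local in the plurifine topology, and put no mass on pluripolar sets \cite{begz}. An inequality between quasi-psh functions that holds a.e.\ holds everywhere, and we use this without comment. We write $P_\theta(f)$ for the regularized supremum of the $\theta$-psh functions below $f$. We need the following known facts.
\begin{enumerate}
\item[(A)] The total mass of a product of $n$ closed positive $(1,1)$-currents does not decrease when their potentials are replaced by less singular ones \cite{wn}, \cite[Theorem 1.1]{ddl2}. If $u_j$ increases a.e.\ to $u$, then $m_k(u_j)\to m_k(u)$ \cite[Theorem 2.3, Remark 2.5]{ddl2}.
\item[(B)] If $u\leq v$ are $\theta$-psh, then $\one_{\{u=v\}}\theta_u^n\leq\one_{\{u=v\}}\theta_v^n$ \cite[Lemma 4.5]{ddl3}.
\item[(C)] If $\{\theta\}$ is big, $f$ is quasi-continuous and $P_\theta(f)\in\PSH(X,\theta)$, then $\theta^n_{P_\theta(f)}$ is carried by $\{P_\theta(f)=f\}$ \cite[Theorem 2.2]{ddl4}.
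\item[(D)] If $\{\theta\}$ is big and $\psi\preceq\phi$, then $\theta^n_{P_{[\psi]}(\phi)}$ is carried by $\{P_{[\psi]}(\phi)=\phi\}$ \cite[Theorem 3.8]{ddl2}.
\item[(E)] If $u\simeq u'$, $v\simeq v'$ and $T$ stands for $n-1$ closed positive $(1,1)$-currents, then $\int_X(u-u')(\theta_v-\theta_{v'})\wedge T=\int_X(v-v')(\theta_u-\theta_{u'})\wedge T$ \cite{xi}, \cite[Theorem 1.2]{lu}.
\end{enumerate}
Statements (A), (B) and (E) pass from big to pseudoeffective classes by adding $\eps\omega$ and using multilinearity.

Let $f$ be $\theta$-psh or zero, and let $\psi\preceq f$. The functions $P_\theta(\min\{\psi+C,f\})$ have the singularity type of $\psi$, and they increase a.e.\ to $P_{[\psi]}(f)$. Hence (A) gives
\begin{equation}\label{samemass}
m_k(P_{[\psi]}(f))=m_k(\psi),\qquad 0\leq k\leq n.
\end{equation}

Whenever $\phi$ is fixed, we put $\nu=\nu(\phi)$ and $\MA(u)=\theta_u^\nu\wedge\omega^{n-\nu}$. If $u\preceq\phi$, then $m_k(u)=0$ for $k>\nu$ by (A). Consequently, uniformly in the Borel set $D$,
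\begin{equation}\label{expand}
0\leq\int_D(b\theta_u+\eps\omega)^n-\binom n\nu\eps^{n-\nu}b^\nu\int_D\MA(u)=O(\eps^{n-\nu+1})\qquad(b>0\text{ fixed},\ \eps\to0).
\end{equation}

\subsection{Weak geodesics}

A curve $t\to w_t\in\PSH(X,\theta)$ is a subgeodesic if $(\zeta,x)\to w_{\textup{Re}\,\zeta}(x)$ is psh with respect to the pullback of $\theta$. It is then convex in $t$. Given $u_a\simeq u_b$, the weak geodesic joining them is the supremum $t\to u_t$ of the subgeodesics on $(a,b)$ whose boundary limits are at most $u_a$ and $u_b$. As in \cite[Section 2.1]{br}, for large $C$ we have
$$\max\{u_a-C(t-a),\,u_b-C(b-t)\}\leq u_t\leq\frac{b-t}{b-a}u_a+\frac{t-a}{b-a}u_b.$$
So $u$ is itself a subgeodesic, and it attains its boundary values uniformly. The gluing lemma for psh functions therefore applies: if a subgeodesic of potentials of one singularity type is replaced on $[a,b]$ by the weak geodesic with the same endpoints, the result is a subgeodesic.

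A weak geodesic ray is a curve $[0,\infty)\ni t\to v_t$ of potentials of one singularity type whose restriction to every compact interval is a weak geodesic. For $\theta=\omega$ and bounded potentials this is the notion used in \cite{da}, by the maximum principle.

\subsection{The Aubin-Mabuchi energy}

\begin{lemma}\label{energy}
If $u\geq v$ and $u\simeq v\simeq\phi$, then
$$\int_X(u-v)\MA(u)\leq AM_\phi(u)-AM_\phi(v)\leq\int_X(u-v)\MA(v).$$
\end{lemma}

\begin{proof}
By (E), the derivative of $s\to AM_\phi(su+(1-s)v)$ is $\int_X(u-v)\MA(su+(1-s)v)$. Integrating over $[0,1]$, we see that $AM_\phi(u)-AM_\phi(v)$ is the average of the numbers $\int_X(u-v)\theta_u^j\wedge\theta_v^{\nu-j}\wedge\omega^{n-\nu}$, $0\leq j\leq\nu$. It remains to check that they decrease with $j$. Let $T$ stand for the $n-1$ factors common to two consecutive terms. By (A) and locality,
$$\int_X\theta_v\wedge T=\int_X\theta_{\max\{u,v+c\}}\wedge T\geq\int_{\{u>v+c\}}\theta_u\wedge T+\int_{\{u<v+c\}}\theta_v\wedge T .$$
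Thus $\int_{\{u-v>c\}}\theta_u\wedge T\leq\int_{\{u-v\geq c\}}\theta_v\wedge T$, and we integrate over $c>0$.
\end{proof}

\section{Envelopes and the relative full mass class}

We begin with the quantitative part of Theorem \ref{T2}.

\begin{theorem}\label{key}
Let $\psi\leq\phi$ be $\theta$-psh, $\nu=\nu(\phi)$ and $\delta=1-m_\nu(\psi)/m_\nu(\phi)$. If $b>1$ and $b^\nu\delta<1$, then there is $w\in\PSH(X,\theta)$ with $w+(b-1)\phi\leq b\psi$.
\end{theorem}

\begin{proof}
Put $m=m_\nu(\phi)$, $\psi_j=\max\{\psi,\phi-j\}$ and $f_j=\phi+b(\psi_j-\phi)$, with $f_j=-\infty$ where $\phi=-\infty$. The envelope $w_{j,\eps}=P_{\theta+\eps\omega}(f_j)$ satisfies
$$\phi-bj\leq w_{j,\eps}\leq\phi,\qquad w_{j,\eps}+(b-1)\phi\leq b\psi_j .$$
Let $D_{j,\eps}=\{w_{j,\eps}=f_j\}\cap\{\psi>-\infty\}$. The two sides of the last inequality are $(b\theta+\eps\omega)$-psh and agree on $D_{j,\eps}$. Using (A) and (C), and then (B) and multilinearity, we get
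$$\int_X(\theta_\phi+\eps\omega)^n=\int_{D_{j,\eps}}(\theta+\eps\omega+\ddb w_{j,\eps})^n\leq\int_{D_{j,\eps}}(b\theta_{\psi_j}+\eps\omega)^n .$$
As $\eps\searrow0$, the functions $w_{j,\eps}$ decrease to some $w_j\in\PSH(X,\theta)$, and the sets $D_{j,\eps}$ decrease to $D_j=\{w_j=f_j\}\cap\{\psi>-\infty\}$. Dividing by $\binom n\nu\eps^{n-\nu}$ and using \eqref{expand}, we arrive at
\begin{equation}\label{contactmass}
b^{-\nu}m\leq\int_{D_j}\MA(\psi_j).
\end{equation}

On $G_j=\{\psi>\phi-j\}$ we have $\MA(\psi_j)=\MA(\psi)$. Since $\MA(\psi_j)$ has total mass $m$, it follows that
$$\int_{X\setminus G_j}\MA(\psi_j)=m-\int_{G_j}\MA(\psi)\longrightarrow\delta m .$$
The set $D_j\cap G_j$ is contained in
$$E_j=\{\psi>-\infty\}\cap\{w_j\geq\phi+b(\psi-\phi)\}.$$
The $w_j$ decrease with $j$, hence so do the $E_j$. Now \eqref{contactmass} gives
$$\int_{\bigcap_jE_j}\MA(\psi)\geq(b^{-\nu}-\delta)m>0.$$
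In particular $\bigcap_jE_j$ is non-empty, so $w=\lim_jw_j$ is not identically $-\infty$. This $w$ has the required property.
\end{proof}

\begin{remark}\label{sharp}\textup{
Let $X=\mathbb P^\nu\times\mathbb P^{n-\nu}$ with $1\leq\nu\leq n$, and let $\theta=\ddb\log(1+|z|^2)$ be the Fubini-Study form of the first factor. Take $\phi=0$ and $\psi=c\log\frac{|z|^2}{1+|z|^2}$ with $0<c<1$. Then $\nu(\phi)=\nu$ and $\delta=c^\nu$. Every $\theta$-psh function comes from $\mathbb P^\nu$, where its Lelong number at the origin is at most that of $\log|z|^2$. So $w\leq b\psi$ forces $bc\leq1$, and the threshold in Theorem \ref{key} is optimal.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{key} gives (i)$\Rightarrow$(iii). If (iii) holds, then $m_\nu(\psi)\geq(1-\frac1b)^\nu m_\nu(\phi)$ for all $b>1$ by (A), and (i) follows. By \eqref{samemass}, (ii) implies (i).

Assume (i). We may suppose that $\phi\leq0$. Put $\Phi=P_{[\phi]}(0)\geq\phi$. By \eqref{samemass} we have $\nu(\Phi)=\nu$ and $m_\nu(\Phi)=m_\nu(\phi)=m_\nu(\psi)$. We apply Theorem \ref{key} to the pairs $\phi\leq\Phi$ and $\psi\leq\Phi$. It provides $u\in\PSH(X,\theta)$ and, for each $b>2$, a function $w_b\in\PSH(X,\theta)$ with
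$$\tfrac12(\Phi+u)\leq\phi,\qquad (1-\tfrac1b)\Phi+\tfrac1bw_b\preceq\psi,\qquad \sup_Xw_b=0 .$$
Since $\psi\leq\phi\leq\Phi$, these relations imply $u\leq\Phi$ and $w_b\preceq\psi\leq\phi$. The definition of $\Phi$ then gives $w_b\leq\Phi$. Consider the $\theta$-psh function
$$h_b=(1-\tfrac2b)\phi+\tfrac1b(u+w_b).$$
We have $h_b\leq\phi$, because $u+w_b\leq u+\Phi\leq2\phi$. We also have $h_b\leq(1-\frac1b)\Phi+\frac1bw_b\preceq\psi$. Therefore $h_b\leq P_{[\psi]}(\phi)$. The normalized functions $w_b$ are bounded in $L^1(X)$, so $h_b\to\phi$ in $L^1(X)$ as $b\to\infty$. This proves (ii). The last claim of the theorem is Theorem \ref{key} together with Remark \ref{sharp}.
\end{proof}

For big $\{\theta\}$ and $\phi=P_\theta(0)$, the next statement is essentially the theorem of \cite{pswz} quoted in the introduction.

\begin{corollary}\label{ceiling}
Suppose that $\psi\preceq\chi\leq\phi$ are $\theta$-psh and that $m_k(\chi)\leq m_k(\psi)$ for all $k$. Then $\chi\leq P_{[\psi]}(\phi)$. In particular, $\Psi=P_{[\psi]}(\phi)$ satisfies $P_{[\Psi]}(\phi)=\Psi$.
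\end{corollary}

\begin{proof}
By (A) the masses agree, so Theorem \ref{T2} gives $\chi=P_{[\psi]}(\chi)\leq P_{[\psi]}(\phi)$. For the last claim take $\chi=P_{[\Psi]}(\phi)\geq\Psi$ and use \eqref{samemass} twice.
\end{proof}

Although (C) has no analog for $\MA$ when $\nu<n$, property (D) does.

\begin{proposition}\label{maximal}
Let $\psi\leq\phi$ be $\theta$-psh and $\Psi=P_{[\psi]}(\phi)$. Then $\MA(\Psi)$ is carried by $\{\Psi=\phi\}$.
\end{proposition}

\begin{proof}
Put $\theta^\eps=\theta+\eps\omega$, and let $\Psi^\eps$ be the envelope $P_{[\psi]}(\phi)$ formed in $\PSH(X,\theta^\eps)$. As $\eps\searrow0$, these functions decrease to a $\theta$-psh function $\chi$ with $\Psi\leq\chi\leq\phi$. By (A), and by \eqref{samemass} for $\theta^\eps$,
$$m_k(\chi)\leq\int_X(\theta^\eps_{\Psi^\eps})^k\wedge\omega^{n-k}=\int_X(\theta^\eps_\psi)^k\wedge\omega^{n-k}\longrightarrow m_k(\psi).$$
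Hence $\chi=\Psi$ by Corollary \ref{ceiling}.

Fix $a\in(0,1)$. Put $h=(1-a)\Psi+a\phi$, $U_\eps=\{\Psi^\eps<h\}$ and $M_\eps(u)=\int_X(\theta^\eps_u)^n$. By (D), the measure $(\theta^\eps_{\Psi^\eps})^n$ has no mass on $U_\eps$. Applying (B) on $U_\eps$ and on its complement, we obtain
$$M_\eps(\max\{\Psi^\eps,h\})\geq\int_{U_\eps}(\theta^\eps_h)^n+M_\eps(\Psi^\eps)\geq(1-a)^n\int_{U_\eps}(\theta^\eps_\Psi)^n+M_\eps(\Psi^\eps).$$
On the other hand $\max\{\Psi^\eps,h\}\leq(1-a)\Psi^\eps+a\phi$. By (A) and multilinearity, the left hand side is at most $M_\eps(\Psi^\eps)+naM_\eps(\phi)$. Thus
$$(1-a)^n\int_{U_\eps}(\theta_\Psi+\eps\omega)^n\leq na\int_X(\theta_\phi+\eps\omega)^n.$$
The sets $U_\eps$ increase to $\{-\infty<\Psi<\phi\}$. So \eqref{expand} gives $(1-a)^n\int_{\{\Psi<\phi\}}\MA(\Psi)\leq na\,m_\nu(\phi)$, and we let $a\to0$.
\end{proof}

\section{The weak geodesic ray and its limit}

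We prove Theorem \ref{T1} in three lemmas. For $s\in[0,1]$ and $t\geq0$ put
$$\psi^s=s\psi+(1-s)\phi,\qquad\Psi_s=P_{[\psi^s]}(\phi),\qquad r_t=\sup_{0\leq s\leq1}\big(\Psi_s-(1-s)t\big),$$
where $\psi^0=\Psi_0=\phi$. This is the Legendre transform of Ross and Witt Nystr\"om \cite{rwn}. The curve $t\to r_t$ is decreasing and $1$-Lipschitz, and $\max\{\phi-t,\psi\}\leq r_t\leq\phi$.

\begin{lemma}\label{L1}
The supremum defining $r_t$ is attained, $t\to r_t$ is a weak geodesic ray, and $\lim_{t\to\infty}r_t=P_{[\psi]}(\phi)$.
\end{lemma}

\begin{proof}
The map $s\to\Psi_s$ is decreasing. It is concave, since a convex combination of candidates for two envelopes is a candidate for the intermediate one. It is also continuous from the left. Indeed, for $s>0$ the limit $\chi=\lim_{s'\nearrow s}\Psi_{s'}$ lies between $\Psi_s$ and $\phi$, and
$$m_k(\chi)\leq\lim_{s'\nearrow s}m_k(\psi^{s'})=m_k(\psi^s),$$
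so Corollary \ref{ceiling} gives $\chi=\Psi_s$.

It follows that $(s,x)\to\Psi_s(x)$ is upper semicontinuous. Hence the supremum is attained and $(t,x)\to r_t(x)$ is upper semicontinuous. As a supremum of subgeodesics, $r$ is then a subgeodesic.

Extend $\Psi_s$ by $\phi$ for $s<0$ and by $-\infty$ for $s>1$. For each $x$, the function $s\to\Psi_s(x)$ is concave and upper semicontinuous on $\mathbb R$. Legendre duality gives
\begin{equation}\label{legendre}
\inf_{t>0}\big(r_t+(1-s)t\big)=\Psi_s,\qquad s\in\mathbb R.
\end{equation}
The case $s=1$ identifies $\lim_{t\to\infty} r_t$.

Now let $0\leq a<b$, and let $\tilde r$ be obtained by replacing $r$ on $[a,b]$ with the weak geodesic joining $r_a$ and $r_b$. Then $\tilde r$ is a subgeodesic with $\tilde r_0=\phi$ and $r\leq\tilde r\leq r+b-a$. By Kiselman's minimum principle \cite{ki},
$$\tilde\Psi_s=\inf_{t>0}\big(\tilde r_t+(1-s)t\big)$$
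is $\theta$-psh or identically $-\infty$. We have $\tilde\Psi_s\leq\phi$, and $\tilde\Psi_s\leq\Psi_s+b-a$ by \eqref{legendre}. For $s\in[0,1]$, Corollary \ref{ceiling} yields $\tilde\Psi_s\leq P_{[\Psi_s]}(\phi)=\Psi_s$. For the other values of $s$ the inequality $\tilde\Psi_s\leq\Psi_s$ is immediate. Inverting the Legendre transform we get $\tilde r\leq r$. So $r$ is a weak geodesic on $[a,b]$.
\end{proof}

\begin{lemma}\label{L2}
The segments $u^l$ increase with $l$, and $\usc(\lim_lu^l_t)=r_t$ for all $t$. Any weak geodesic ray that starts at $\phi$ and lies above $t\to\max\{\phi-t,\psi\}$ lies above $r$.
\end{lemma}

\begin{proof}
Put $\psi_t=\max\{\phi-t,\psi\}$, which is a subgeodesic. For $l<l'$, the curve equal to $u^l_t$ on $[0,l]$ and to $\psi_t$ on $[l,l']$ is a candidate for $u^{l'}$. Hence $u^l\leq u^{l'}$. If $h$ is a ray as in the statement, then $u^l$ is a candidate for $h|_{[0,l]}$, so $u^l\leq h$. This applies in particular to $h=r$.

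It remains to show that $\usc(\lim_lu^l_t)\geq r_t$. Let $0\leq s'<s\leq1$, and let $w\in\PSH(X,\theta)$ satisfy $w\leq\phi$ and $w\leq\psi^s+C$. For $l\geq C/(s-s')$ we have
$$w-(1-s')l\leq s\psi+(1-s)(\phi-l)+C-(s-s')l\leq\psi_l .$$
So $t\to w-(1-s')t$ is a candidate for $u^l$. We take the supremum over $w$ and let $s'\nearrow s$, to get $\usc(\lim_lu^l_t)\geq\Psi_s-(1-s)t$. For $s=0$ this inequality is clear.
\end{proof}

Since $r$ is upper semicontinuous in $(t,x)$, we conclude that $v=r$, and parts (i) and (ii) of Theorem \ref{T1} are proved. The ray is constant if and only if its limit is $\phi$. By Theorem \ref{T2} this means $m_\nu(\psi)=m_\nu(\phi)$. To compute the energy we use the discretization of \cite{rwn}, with Proposition \ref{maximal} in the place of (D).

\begin{lemma}\label{L3}
$AM_\phi(r_t)=ct$, with $c$ as in Theorem \ref{T1}.
\end{lemma}

\begin{proof}
Fix $t>0$ and $N\in\mathbb N$. Put $s_k=k/N$, $a_k=\Psi_{s_k}-(1-s_k)t$ and $\rho_k=\max\{a_0,\dots,a_k\}$. Then $\rho_k\simeq\phi$ and
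$$\rho_0=\phi-t,\qquad0\leq\rho_{k+1}-\rho_k\leq t/N,\qquad0\leq r_t-\rho_N\leq t/N .$$
On the plurifine open set $\{\rho_{k+1}>\rho_k\}$ we have $\rho_{k+1}=a_{k+1}$. There we also have $\rho_k=a_k$, by the concavity of $k\to a_k$. Lemma \ref{energy} and locality give
$$\int_X(\rho_{k+1}-\rho_k)\MA(\Psi_{s_{k+1}})\leq AM_\phi(\rho_{k+1})-AM_\phi(\rho_k)\leq\int_X(\rho_{k+1}-\rho_k)\MA(\Psi_{s_k}).$$
By Proposition \ref{maximal}, $\MA(\Psi_{s_{k+1}})$ is carried by $\{\Psi_{s_{k+1}}=\phi>-\infty\}$, and on this set $\rho_{k+1}-\rho_k=t/N$. Using \eqref{samemass} we obtain
$$\frac tNm_\nu(\psi^{s_{k+1}})\leq AM_\phi(\rho_{k+1})-AM_\phi(\rho_k)\leq\frac tNm_\nu(\psi^{s_k}).$$
We sum over $k$ and let $N\to\infty$. Since $AM_\phi(\rho_0)=-tm_\nu(\phi)$, and $AM_\phi(\rho_N)\to AM_\phi(r_t)$ by Lemma \ref{energy}, we find
$$AM_\phi(r_t)=t\Big(\int_0^1m_\nu(\psi^s)\,ds-m_\nu(\phi)\Big).$$
To finish, expand $m_\nu(\psi^s)$ and use $\int_0^1\binom\nu js^j(1-s)^{\nu-j}ds=\frac1{\nu+1}$.
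\end{proof}

\begin{corollary}\label{limits}
Let $\psi\leq\phi$ be $\theta$-psh. There is a decreasing weak geodesic ray starting at $\phi$ with limit $\psi$ if and only if $P_{[\psi]}(\phi)=\psi$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{T1}(ii). For necessity we argue as in \cite[Proposition 5.1]{da}. Let $h$ be such a ray, and let $w\in\PSH(X,\theta)$ satisfy $w\leq\phi$ and $w\leq\psi+C$. Then $t\to w-Ct/l$ is a candidate for $h|_{[0,l]}$. Letting $l\to\infty$ gives $w\leq h_t$ for all $t$, so $w\leq\psi$.
\end{proof}

\section{A non-K\"ahler counterexample}

Let $E=\mathbb C/\mathbb Z[i]$. The matrix $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has eigenvalues $\lambda^{\pm1}$ with $\lambda>1$, and it acts on $E^2$. Our manifold is the solvmanifold of Nakamura type (cf.\ \cite{na})
$$X=\tilde X/\langle\gamma\rangle,\qquad\tilde X=(\mathbb C/i\mathbb Z)\times E^2,\qquad\gamma(\zeta,x)=(\zeta+1,A^{-1}x).$$
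Choose linear forms $y_\pm$ on $\mathbb C^2$ with $y_\pm\circ A=\lambda^{\pm1}y_\pm$ and $x_1=y_++y_-$. In this section $s=\textup{Re}\,\zeta$. The Hermitian form
$$\omega=i\,d\zeta\wedge d\bar\zeta+\lambda^{2s}\,i\,dy_+\wedge d\bar y_++\lambda^{-2s}\,i\,dy_-\wedge d\bar y_-$$
descends to $X$, and $\omega^3$ is a constant multiple of Lebesgue measure.

The mechanism behind Theorem \ref{T3} is the following. A function that is $\omega$-psh and of size $-CR^2$ near a curve in one fiber stays very negative over an interval of $s$ of length comparable to $\sqrt CR$. Over this interval the area of the curve grows exponentially. So multiplying a negligible potential by a fixed constant can force all its minorants to be very negative.

\begin{lemma}\label{block}
For all large integers $R$ there are continuous $\omega$-psh functions $u_R\leq0$ on $X$ with the following properties.
\begin{enumerate}
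\item[(a)] Given $M,\eta>0$, we have $\ddb u_R\geq-\eta\omega$ on $\{u_R>-M\}$ for all large $R$.
\item[(b)] $\int_X|u_R|\,\omega^3\to0$ and $\int_X|u_R|\,\omega_{u_R}^3\to0$ as $R\to\infty$.
\item[(c)] If $w\in\PSH(X,\omega)$ and $w\leq1000\,u_R$, then the mean value of $w$ on $X$ is at most $-R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta=i\,dx_1\wedge d\bar x_1$, so that $\beta\leq2\lambda^{2|s|}\omega$. Let $G\leq0$ be a Green function of $E$. It has a logarithmic pole at $0$, and $\ddb G=-\beta$ elsewhere. Put $\kappa=\lambda^{-3R}$, which we also regard as a point of $E$, and define on $\tilde X$
$$g(s)=-R^2\big(1-s^2/R^2\big)_+^3,\qquad h=\max\{\kappa G(x_1-\kappa),\,g(s)\},\qquad U=\sum_{k\in\mathbb Z}h\circ\gamma^k .$$
The function $h$ is continuous, $-R^2\leq h\leq0$, and $h=0$ for $|s|\geq R$. So $U$ is a continuous function on $X$. We take $u_R=U/13$. To estimate $U$ we work on the strip $\{|s|<1\}$, which covers $X$, and where only the terms with $|k|\leq R$ occur.

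\emph{Step 1: the Hessian of $h$.} The function $g$ is $C^2$ and $|g''|\leq24(1-s^2/R^2)_+$. Therefore $\ddb g\geq-6(|g|/R^2)^{1/3}\omega$. On $\{|s|\leq R\}$ we have $\kappa\beta\leq2\lambda^{-R}\omega$. It follows that
\begin{equation}\label{hess}
\ddb h\geq-\big(2\lambda^{-R}+6(|h|/R^2)^{1/3}\big)\omega .
\end{equation}
Indeed, near a point where $h>g$ we have $|s|<R$ and $h=\kappa G(x_1-\kappa)$. Near a point where $h=g$, either $h$ vanishes identically, or both functions in the maximum satisfy this lower bound up to an arbitrarily small error.

\emph{Step 2: for large $R$, at each point at most two terms of $U$ are less than $-R^{-2}$.} The linear form
$$\ell_k(x)=(A^{-k}x)_1=\lambda^{-k}y_++\lambda^ky_-$$
has integer coefficients of size $O(\lambda^R)$. If $h\circ\gamma^k<-R^{-2}$, then $G(\ell_k(x)-\kappa)<-\lambda^{3R}/R^2$. For large $R$ this implies $\textup{dist}_E(\ell_k(x),\kappa)\leq\lambda^{-6R}$.

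Suppose this happens for distinct $k_1,k_2,k_3$. Put $p_1=\det(\ell_{k_2},\ell_{k_3})$, and define $p_2,p_3$ cyclically. These are integers of size $O(\lambda^{2R})$ with $\sum p_i\ell_{k_i}=0$. Their sum $N$ is non-zero, because the vectors $\ell_{k_i}$ are three distinct points of a hyperbola and so are not collinear. We obtain $\textup{dist}_E(N\kappa,0)=O(\lambda^{-4R})$. But $|N\kappa|=O(\lambda^{-R})$, so this distance equals $|N\kappa|\geq\lambda^{-3R}$, a contradiction.

Summing \eqref{hess} over $k$, we now get
$$\ddb U\geq-\Big((2R+1)(2\lambda^{-R}+6R^{-4/3})+12\min\{1,|U|/R^2\}^{1/3}\Big)\omega .$$
The first term tends to $0$. Hence $u_R$ is $\omega$-psh for large $R$, and (a) holds.

\emph{Step 3: proof of (b).} Choose finitely many pairs of coordinate balls $B'\Subset B''\Subset\{|s|<1\}$ such that the smaller ones cover $X$. On $B''$ fix a bounded smooth function $\rho\leq0$ with $\ddb\rho\geq\omega$. For a constant $C$ independent of $R$, the function
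$$q=\sum_{|k|\leq R}\kappa G(\ell_k(x)-\kappa)+CR\lambda^{-R}\rho$$
is psh on $B''$, and $q\leq u_R\leq0$. Since $\ell_k:E^2\to E$ preserves Haar measure, $\|q\|_{L^1(B'')}=O(R\lambda^{-R})$. This gives the first claim. As $\sup|u_R|=O(R^3)$, the Chern-Levine-Nirenberg inequality \cite[Chapter III, \S3]{de} gives the second:
$$\int_{B'}|u_R|\,\omega_{u_R}^3\leq\int_{B'}|q|\,\big(\ddb(u_R+\rho)\big)^3\leq C'\|q\|_{L^1(B'')}\|u_R+\rho\|^3_{L^\infty(B'')}=O(R^{10}\lambda^{-R}).$$

\emph{Step 4: proof of (c).} On $\tilde X$ we have $w\leq76h\leq0$. Let $K=\{x_1\in E:\kappa G(x_1-\kappa)\leq-R^2\}$, a compact neighborhood of $\kappa$. Fix $x$ with $x_1\in K$. The function $w+2s^2$ is subharmonic in $\zeta$ or identically $-\infty$. It is at most $-76R^2$ on $\{s=0\}$ and at most $72R^2$ on $\{s=6R\}$. By the maximum principle on the cylinder,
$$w\leq-2R^2\qquad\text{when }x_1\in K,\ 0\leq s\leq3R .$$

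Now fix $\zeta$ with $2R\leq s\leq3R$, and let $\bar w(x_1)$ be the average of $w(\zeta,x_1,x_2)$ over $x_2\in E$. Suppose that $\bar w\not\equiv-\infty$. The restriction of $\omega$ to the fiber $E^2$ is translation invariant, so $\bar w$ is psh with respect to this restriction. Testing in the direction $\partial/\partial y_-$, we find
$$\ddb\bar w\geq-\lambda^{-2s}\beta\geq-\lambda^{-4R}\beta.$$
So $\bar w-\lambda^{-4R}G(\cdot-\kappa)$ is subharmonic on $E\setminus\{\kappa\}$. On $\partial K$ it is at most $-2R^2+\lambda^{-R}R^2\leq-R^2$. By the maximum principle, and since $G\leq0$, we get $\bar w\leq-R^2$ on $E\setminus K$, hence on $E$. Integrating over the fundamental domain $\{2R\leq s<2R+1\}$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) We choose $R_j\to\infty$ inductively, and write $u_j=u_{R_j}$ and $M_j=2\sum_{i<j}\sup|u_i|$. By Lemma \ref{block} we can arrange that
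$$\|u_j\|_{L^1}\leq2^{-j},\qquad\ddb u_j\geq-2^{-j-1}\omega\ \text{ on }\{u_j>-M_j-1\}.$$
For $J\geq1$ put $\psi_{J,J-1}=0$ and
$$\psi_{J,j}=\max\{\psi_{J,j-1}+2u_j,\ u_j-M_j\},\qquad j\geq J .$$
By induction $\psi_{J,j-1}\geq-M_j$, and so
$$\psi_{J,j-1}+2u_j\leq\psi_{J,j}\leq\psi_{J,j-1}+u_j.$$
Also by induction, $\psi_{J,j}$ is $(2-2^{-j})\omega$-psh. On $\{u_j>-M_j-1\}$ this is true of both functions in the maximum, and on $\{u_j<-M_j\}$ we have $\psi_{J,j}=u_j-M_j$. The decreasing limit $\psi_J=\lim_j\psi_{J,j}$ is therefore $2\omega$-psh, with
$$2\sum_{j\geq J}u_j\leq\psi_J\leq\sum_{j\geq J}u_j .$$

Let $\psi=\psi_1/4$. The functions $\psi_J/2\leq0$ are $\omega$-psh and tend to $0$ in $L^1(X)$. They satisfy
$$\tfrac12\psi_J\leq\tfrac12\sum_{j\geq J}u_j\leq\psi+\tfrac14M_J.$$
Hence $P_{[\psi]}(0)=0$. On the other hand $4000\psi\leq1000u_j$ for every $j$. By Lemma \ref{block}(c), $4000\psi$ has no minorant in $\PSH(X,\omega)$.

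(ii) Put $B=1000$. The envelope $\varphi=P_\omega(Bu_R)$ is bounded and $\omega$-psh. The supremum of an $\omega$-psh function exceeds its mean value by at most a uniform constant. So Lemma \ref{block}(c) gives $\varphi\leq-B$ for large $R$. Properties (B) and (C) hold for Hermitian forms \cite[Theorems 2.1 and 2.2]{als}. We apply (C) to $\omega$ and (B) to $B\omega$, and get
$$\int_X\omega_\varphi^3\leq\int_{\{\varphi=Bu_R\}}(B\omega+\ddb\varphi)^3\leq B^3\int_{\{u_R\leq-1\}}\omega_{u_R}^3 .$$
This tends to $0$ by Lemma \ref{block}(b).
\end{proof}

\begin{remark}\textup{
One checks directly that $\ddb\omega\geq0$. On a threefold this implies that the masses $\int_X\omega_u^3$ are bounded from above \cite{ch,agl}. So the bounded mass property is not enough to save \eqref{darvas}.}
\end{remark}

\section{Local envelopes}

In the first example, the place where $\psi$ is most singular alternates between two points of a line as we pass to smaller scales. No chart of the cover contains both points.

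\begin{proof}[Proof of Theorem \ref{T4}(i)]
We represent points of $\mathbb P^2$ by unit vectors $Z=(z,x,y)$, and normalize $\omega=\omega_{FS}$ so that its lift to $\mathbb C^3\setminus\{0\}$ is $\ddb\log|Z|$. Let $q_j=x$ for odd $j$ and $q_j=y$ for even $j$. Define homogeneous polynomials $Q_j$ of degree $D_j$ by $Q_1=x$ and
$$Q_{j+1}=zQ_j^{d_j}+\eps_j\,q_{j+1}^{D_{j+1}},\qquad D_{j+1}=d_jD_j+1,$$
where $d_j\in\mathbb N$ and $\eps_j>0$ will be chosen. The function
$$\psi_j=\max\{\log|z|,\,D_j^{-1}\log|Q_j|\}$$
is $\omega$-psh. It is finite and continuous except at the point $\{z=q_j=0\}$. On $\{z\neq0\}$ the current $\omega_{\psi_j}$ has the potential $D_j^{-1}\log^+|Q_j/z^{D_j}|$, so $\omega_{\psi_j}^2=0$ there.

Given $Q_j$, choose $0<r_j\leq e^{-j^2}$, smaller than $r_{j-1}$, such that $\psi_j\geq1+\frac1j\log r_j$ on $\{|q_j|\geq\frac12\}$. For fixed $d_j$, as $\eps_j\to0$,
$$\psi_{j+1}\longrightarrow(1-D_{j+1}^{-1})\psi_j+D_{j+1}^{-1}\log|z|$$
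uniformly on $\{|z|\geq r_j\}$. Taking $d_j$ large and then $\eps_j$ small, we arrange that $|\psi_{j+1}-\psi_j|\leq2^{-j}$ on this set. The $\psi_j$ then converge in $L^1$, and locally uniformly on $\{z\neq0\}$, to some $\psi\in\PSH(\mathbb P^2,\omega)$. We have $\omega_\psi^2=0$ and
\begin{equation}\label{minmod}
\psi\geq\tfrac1j\log r_j\qquad\text{on }\{|q_j|\geq\tfrac12,\ |z|\geq r_j\}.
\end{equation}

The sets $\{|z|>\frac12\}$, $\{|x|>\frac12\}$ and $\{|y|>\frac12\}$ are balls in affine coordinates, and they cover $\mathbb P^2$. On the first one $\psi$ is bounded, so there is nothing to prove. On the second take $u=\psi-\log|x|-C\leq0$. The holomorphic function $\xi=z/(2x)$ satisfies $|\xi|\leq|z|\leq1$ there. For odd $j>C$, \eqref{minmod} shows that on $\{|z|=r_j\}$
$$u\geq\tfrac1j\log r_j-C>\tfrac2j\log r_j\geq\tfrac2j\log|\xi|.$$
Hence the function
$$w_j=\begin{cases}u&\text{on }\{|z|\leq r_j\},\\ \max\{u,\frac2j\log|\xi|\}&\text{on }\{|z|>r_j\}\end{cases}$$
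is psh. It satisfies $w_j\leq0$, and $w_j\preceq u$ by \eqref{minmod}. So $g_u\geq\frac2j\log|\xi|$ on $\{|z|>r_j\}$, and letting $j\to\infty$ gives $g_u=0$. On the third ball we argue in the same way with even $j$.
\end{proof}

In the second example, infinitely many bounded functions have disjoint peak sets on the sphere. Each of them lowers the envelope by a definite amount, but these effects do not add up.

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Choose a strictly decreasing sequence of rationals $p_k\in(\frac13,\frac23)$. The tori
$$T_k=\{|z_1|^2=p_k,\ |z_2|^2=1-p_k\}$$
have pairwise disjoint neighborhoods $U_k$ in $\overline{\mathbb B}$, which we may take inside $\{|z|>1-\frac1k\}$. For integers $N_k\geq1$ with $N_kp_k\in\mathbb N$, put
$$f_k=\Big(\frac{z_1}{\sqrt{p_k}}\Big)^{N_kp_k}\Big(\frac{z_2}{\sqrt{1-p_k}}\Big)^{N_k(1-p_k)} .$$
By the weighted arithmetic-geometric mean inequality, $|f_k|\leq1$ on $\overline{\mathbb B}$, with equality exactly on $T_k$. We take $N_k$ so large that $|f_k|\leq2^{-k-2}$ outside $U_k$.

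Let $H(\xi)=\textup{Re}\frac{1+\xi}{1-\xi}$ be the Poisson kernel, and put $r_k=1-\frac1k$ and $h_k=1-H(r_kf_k)$. Each $h_k$ is bounded and pluriharmonic, $h_k\leq1$, and $|h_k|\leq2^{-k}$ outside $U_k$. Therefore
$$u_J=-2+\sum_{k\geq J}h_k$$
converges locally uniformly in $\mathbb B$ to a negative pluriharmonic function. Let $u=u_1$. Since $u_J\simeq u$ and $u_J\to-2$, we have $g_u\geq-2$.

To bound $g_u$ from above, let $w$ be psh with $w\leq\min\{u+C,0\}$. On $U_k$ we have $u\leq-H(r_kf_k)$. For $\rho<1$ close to $1$ the torus $\rho T_k$ lies in $U_k$, and $f_k$ maps its Haar measure to the uniform measure on the circle of radius $\rho^{N_k}$. As $H$ has mean value $1$ on circles, the mean value of $w$ on $\rho T_k$ is at most
$$-1+\frac1{2\pi}\int_0^{2\pi}\min\{C,H(r_k\rho^{N_k}e^{i\vartheta})\}\,d\vartheta .$$
Means of psh functions over tori increase with the radii, so this also bounds the mean value of $w$ on the polydisc $\Delta=\{|z_1|,|z_2|<\frac12\}$. Let $\rho\to1$ and then $k\to\infty$. The integral tends to $0$ by dominated convergence, so the mean value of $w$ on $\Delta$ is at most $-1$. The largest such $w$ increases a.e.\ to $g_u$ as $C\to\infty$. Hence the mean value of $g_u$ on $\Delta$ is at most $-1$, and $g_u\neq0$. Finally $g_{g_u}=0$, because $g_u$ is bounded.
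\end{proof}

\begin{remark}\textup{
The same function disproves the rooftop equality conjecture \cite[Section 10]{ra2}, which predicts that $P_{[u]}(v)$ is the largest psh minorant of $\min\{g_u,v\}$ for all negative psh functions $u,v$. For $v=-2$ the former is $g_u-2$ and the latter is $-2$.}
\end{remark}

\end{document}
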